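\documentclass{article}
\usepackage{fullpage,amsmath,amsfonts,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lra}{$k$-{\sf LRA}$_1$}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A $k^{0.604}$-Approximation Algorithm for $\ell_1$ Low-Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a matrix can be approximated in polynomial time by a matrix of rank at most $k$, when the error is the entrywise $\ell_1$ norm and $k$ is part of the input. For every fixed $\eps>0$ we give a randomized polynomial-time algorithm with approximation factor $O(k^{(1+\sqrt2)/4+\eps})$, and in particular $O(k^{0.604})$. The algorithm does not increase the rank and assumes nothing about the matrix. The published polynomial-time guarantee for this problem is $\poly(k)$, and an exhaustive search over all sets of $k$ columns is only known to give $k+1$. Our algorithm combines a reweighted SVD, a constant number of rounds of a semidefinite hierarchy, and a nilpotent perturbation that creates small singular values at low $\ell_1$ cost.
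\end{abstract}

\section{Introduction}

In $\ell_1$ low-rank approximation, one is given $A\in\reals^{n\times m}$ and an integer $k$, and seeks a matrix $B$ of rank at most $k$ that minimizes $\sum_{i,j}|A_{i,j}-B_{i,j}|$. This is the standard outlier-resistant replacement for the least-squares objective solved by the singular value decomposition (SVD). It is NP-hard already for $k=1$~\cite{GV}.

The first approximation algorithms are due to Song, Woodruff, and Zhong~\cite{SWZ} and to Chierichetti, Gollapudi, Kumar, Lattanzi, Panigrahy, and Woodruff~\cite{CGK}. The latter paper shows that some $k$ columns of $A$ span a $(k+1)$-approximation, which can be found in time $m^k\poly(nm)$. In polynomial time it obtains the factor $\poly(k\log m)$. It ends by asking whether algorithms that are not tied to the columns of the input can do better.

Later work obtained factors below $k$ by making one of two concessions. Either the running time is exponential in $k$, or the output has rank larger than $k$. Here we make neither concession.

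\subsection{Our Contributions}

Write $|M|_1$ for the entrywise $\ell_1$ norm and $\opt_k(A)$ for the optimal error.

\begin{theorem}\label{thm:main}
Let $\beta=(1+\sqrt2)/4=0.6035\ldots$ and fix $\eps>0$. There is a randomized algorithm that, given $A\in\reals^{n\times m}$ and $k\ge1$, runs in time $k^{O(1/\eps)}\poly(nm)$ and returns a matrix $B$ of rank at most $k$ such that, with probability at least $9/10$,
\[ |A-B|_1\le O(k^{\beta+\eps})\cdot\opt_k(A). \]
The hidden constant depends only on $\eps$.
\end{theorem}

The proof starts with a reduction to an $N\times N$ matrix with $N=O(k\log k)$. The reduction adds $O(\sqrt k)$ to the approximation factor and multiplies it only by a constant. On the small matrix the SVD gives the factor $N$. To do better we must shrink the singular values past the $k$th before discarding them.

Suppose that about $s$ of these values are still too large. An optimal solution then yields $s$ vectors in the column space that are short in $\ell_1$ but become long under the pseudoinverse, and it yields similar vectors in the row space. A convex relaxation finds averages of such vectors. If their images under the pseudoinverse concentrate on $O(s)$ dimensions, we can rescale the rows or columns so that some of the large singular values disappear.

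The harder case is when the images are spread out on both sides. The usual way to lower the rank of a matrix $H$ is to subtract $xy^T/(y^TH^+x)$. For the averaged vectors, however, we have no lower bound on $|y^TH^+x|$. We therefore make this quantity \emph{zero}. That is, we build a perturbation $R$ with $RH^+R=0$, so that
\[ (H-R)^+=H^++H^+RH^+ . \]
The last term is large as soon as $H^+x$ and $y^TH^+$ are separately large, and then $H-R$ has many small singular values. It remains to keep $|R|_1$ small. We use random signs for this, after a constant number of conditioning steps that make the vectors flat enough for the signs to cancel.

\subsection{Related Work}

For output rank $k$ and polynomial time, the factor in~\cite{SWZ} is $\poly(k)\log m$. Mahankali and Woodruff~\cite{MW} removed the dependence on the dimensions and obtained $\poly(k)$. We know of no published polynomial-time algorithm with output rank $k$ and factor $o(k)$. Dan et al.~\cite{DWZZR} sharpened the column-subset bound of~\cite{CGK} for every $\ell_p$ with $1<p<\infty$, but for $p=1$ their bound is still $k+1$.

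If extra rank is allowed, then $O(k\log k\log m)$ columns giving an $\widetilde O(\sqrt k)$-approximation can be found in polynomial time~\cite{MW}. No choice of $\poly(k)$ columns improves the exponent $1/2$~\cite{SWZ}. If time $n^{\poly(k/\eps)}$ is allowed, Ban et al.~\cite{BBB} obtain the factor $1+\eps$ for matrices with bounded integer entries. Anderson, Bakshi, and Hopkins~\cite{ABH} recently used convex hierarchies to get such a scheme for even $p>2$.

Several of our ingredients are borrowed. Sampling rows and columns down to a small matrix appears in~\cite{SWZ,CGK}. Our diagonal scalings come from Grothendieck's factorization theorem~\cite{Pisier}, which Tropp~\cite{Tropp} used for column selection, and from Lewis's change of density~\cite{Lewis,CP}. Our relaxation is recursive in the manner of Lov\'asz and Schrijver~\cite{LS}. Conditioning until a potential stops improving is familiar from algorithms for densest subgraphs~\cite{BCCFV} and from global correlation rounding~\cite{BRS}. That a nilpotent perturbation can produce small singular values is a basic observation about pseudospectra~\cite{TE}.

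\section{Background}

Following~\cite{CGK}, we call the problem \lra{} and write $|M|_p$ for the entrywise $\ell_p$ norm of a matrix or vector. Thus $|M|_2$ is the Frobenius norm. We write $\|M\|$ for the spectral norm, $\sigma_i(M)$ for the $i$th largest singular value, $M^+$ for the pseudoinverse, $[M]_k$ for the rank-$k$ truncated SVD, and $\spa M$ for the column space. The $l$th coordinate of a vector $x_j$ is $x_j(l)$. We say that $B$ lies \emph{inside} $A$ if $\spa B\subseteq\spa A$ and $\spa B^T\subseteq\spa A^T$.

As in~\cite{CGK}, we compute over the reals and treat the SVD and convex programming as exact polynomial-time primitives. All our convex programs are explicit semidefinite programs.

For positive vectors $w,v$ we always put $W=\diag(w)$ and $V=\diag(v)$.

\begin{definition}[Domination]
The pair $(w,v)$ \emph{dominates} a matrix $E$ if $\|W^{-1/2}EV^{-1/2}\|\le1$. Let $\rho(E)$ be the infimum of $\sqrt{|w|_1|v|_1}$ over all such pairs.
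\end{definition}

Domination is equivalent to $\left(\begin{smallmatrix}W&E\\E^T&V\end{smallmatrix}\right)\succeq0$, and it is preserved when weights increase. Replacing $(w,v)$ by $(cw,v/c)$, we can always arrange $|w|_1=|v|_1$. It follows that $\rho$ is a norm. Let $\|E\|_{\infty\to1}=\max_{|z|_\infty\le1}|Ez|_1$, and recall that this norm is invariant under transposition.

\begin{lemma}\label{lem:basic}
For all matrices $E,G$ and positive vectors $w,v$:
\begin{enumerate}
\item[(a)] $|W^{1/2}GV^{1/2}|_1\le\sqrt{|w|_1|v|_1}\,|G|_2$;
\item[(b)] the absolute row sums and column sums of $E$, or any larger positive vectors, dominate $E$, and $\rho(E)\le|E|_1\le\sqrt{\rank E}\,\rho(E)$;
\item[(c)] $\|E\|_{\infty\to1}\le\rho(E)\le2\|E\|_{\infty\to1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the Cauchy--Schwarz inequality. The same inequality gives
\[ |a^TEb|^2\le\Big(\sum_{i,j}|E_{i,j}|a_i^2\Big)\Big(\sum_{i,j}|E_{i,j}|b_j^2\Big), \]
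which proves the domination claim and $\rho(E)\le|E|_1$. The other bound in (b) follows from (a) and $|G|_2\le\sqrt{\rank G}\,\|G\|$. The first bound in (c) follows by testing on sign vectors. The second is Grothendieck's factorization theorem, with $K_G<2$; see~\cite{Pisier,Tropp}.
\end{proof}

We also use $\ell_1$ subspace embeddings.

\begin{theorem}[Cohen and Peng~\cite{CP}]\label{thm:cp}
Given a subspace of $\reals^n$ of dimension at most $d$, where $d\ge2$, one can compute in randomized polynomial time a matrix $S$ with $O(d\log d)$ rows such that, with probability at least $0.95$, every $x$ in the subspace satisfies $\frac12|x|_1\le|Sx|_1\le2|x|_1$.
\end{theorem}

Finally, for a positive vector $\mu$ with $|\mu|_1\le1$ and for $q\ge1$, let
\[ \|x\|_{q,\mu}=\Big(\sum_l\mu_l\,|x(l)/\mu_l|^q\Big)^{1/q}. \]
H\"older's inequality gives $|x|_1\le\|x\|_{q,\mu}$. Note that $\|x\|_{2,\mu}^2=x^T\diag(\mu)^{-1}x$.

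\section{A $\poly(nm)$-time reduction to $O(k\log k)$ rows and columns}

In this section $k<\min(n,m)$, the matrix $A^\star$ is an optimal solution, and we are given a number $\delta>0$ with $|A-A^\star|_1\le\delta$.

\subsection{Reducing the rank to $O(k)$}

We first replace $A$ by a matrix of rank $O(k)$. This costs $O(\sqrt k\,\delta)$ in $\ell_1$ but only $O(\delta)$ in the norm $\rho$. The rest of the algorithm will use only the second bound.

\begin{lemma}\label{lem:rank}
In time $\poly(nm)$ one can find $\hat A$ of rank at most $12k$ such that $\rho(\hat A-A^\star)\le7\delta$ and $|A-\hat A|_1\le27\sqrt k\,\delta$.
\end{lemma}
\begin{proof}
We look for $P\in\reals^{n\times n}$ and weights $w_i\ge\delta/n$, $v_j\ge\delta/m$ such that
\begin{equation}\label{eq:sdp0}
|w|_1,|v|_1\le3\delta,\qquad(w,v)\text{ dominates }(I-P)A,\qquad\sum_i\frac{P_{i,j}^2}{w_i}\le\frac k\delta\ \text{ for all }j.
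\end{equation}
This is a semidefinite program.

To see that it is feasible, let $w^\star$ and $v$ be the absolute row and column sums of $A-A^\star$, increased by $\delta/n$ and $\delta/m$ respectively. Let $U$ have $k$ orthonormal columns with $\spa A^\star\subseteq\spa U$. Minimize
\[ \ln\det(U^TW^{-1}U)+(k/\delta)|w|_1 \]
over $w\ge w^\star$. The objective is at least $-k\ln|w|_1+(k/\delta)|w|_1$, so a minimizer $w$ exists. Let $Q$ be the orthogonal projection onto $\spa(W^{-1/2}U)$. The $i$th partial derivative of the objective is $k/\delta-Q_{i,i}/w_i$. Hence $Q_{i,i}/w_i\le k/\delta$, with equality whenever $w_i>w_i^\star$. This gives $|w|_1\le|w^\star|_1+(\delta/k)\tr Q\le3\delta$.

Put $P=W^{1/2}QW^{-1/2}$. Then $\sum_iP_{i,j}^2/w_i=Q_{j,j}/w_j\le k/\delta$. Since $PA^\star=A^\star$, we also have
\[ W^{-1/2}(I-P)AV^{-1/2}=(I-Q)W^{-1/2}(A-A^\star)V^{-1/2}, \]
which has spectral norm at most $1$. So \eqref{eq:sdp0} is feasible.

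Now take any solution of \eqref{eq:sdp0}, and put $M=W^{-1/2}AV^{-1/2}$ and $P'=W^{-1/2}PW^{1/2}$. Then $\|(I-P')M\|\le1$ and $|P'|_2^2\le3k$. Using the SVD, write $P'=P_1+P_2$ with $\rank P_1\le12k$ and $\|P_2\|\le1/2$. The matrix $\hat M=(I-P_2)^{-1}P_1M$ satisfies
\[ \|M-\hat M\|=\|(I-P_2)^{-1}(I-P')M\|\le2. \]
So $\hat A=W^{1/2}\hat MV^{1/2}$ has $\rho(A-\hat A)\le6\delta$, and therefore $\rho(\hat A-A^\star)\le7\delta$. The rank of $\hat A-A^\star$ is at most $13k$. By Lemma~\ref{lem:basic}(b), $|A-\hat A|_1\le\delta+7\sqrt{13k}\,\delta\le27\sqrt k\,\delta$.
\end{proof}

\subsection{Reducing the dimensions}

Apply Theorem~\ref{thm:cp} to $\spa\hat A$ and $\spa\hat A^T$ to obtain $S_1$ and $S_2$. Add zero rows so that both have $N=O(k\log 2k)$ rows, and let $A'=S_1\hat AS_2^T$.

\begin{lemma}\label{lem:small}
With probability at least $0.9$ both of the following hold.
\begin{enumerate}
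\item[(a)] Some $L$ of rank at most $k$ has $\rho(A'-L)\le64\delta$.
\item[(b)] From any $B'$ inside $A'$ one can compute $B$ of the same rank with $|\hat A-B|_1\le4|A'-B'|_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that both embeddings succeed, and let $E$ lie inside $\hat A$. Applying the two guarantees one after the other gives
\begin{equation}\label{eq:embed}
\|S_1ES_2^T\|_{\infty\to1}\le4\|E\|_{\infty\to1},\qquad|E|_1\le4|S_1ES_2^T|_1.
\end{equation}

For (a), take $(w,v)$ dominating $\hat A-A^\star$ with $|w|_1=|v|_1\le8\delta$. Then $\sigma_{k+1}(W^{-1/2}\hat AV^{-1/2})\le1$. So the matrix $\hat L=W^{1/2}[W^{-1/2}\hat AV^{-1/2}]_kV^{1/2}$, which lies inside $\hat A$, has $\rho(\hat A-\hat L)\le8\delta$. By \eqref{eq:embed} and Lemma~\ref{lem:basic}(c), we can take $L=S_1\hat LS_2^T$.

For (b), note that $S_1$ and $S_2$ are injective on $\spa\hat A$ and $\spa\hat A^T$. Hence $B'=S_1BS_2^T$ for a unique $B$ inside $\hat A$, and $B$ has the same rank as $B'$. Now apply \eqref{eq:embed} to $\hat A-B$.
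\end{proof}

\section{An $N^{O(1/\eps)}$-time algorithm for $N\times N$ matrices}

Fix $\eps\in(0,1)$, and assume that $N$ exceeds a sufficiently large constant depending on $\eps$. This section proves the following.

\begin{theorem}\label{thm:core}
Let $A\in\reals^{N\times N}$, and suppose that $\rho(A-L)<1/2$ for some $L$ of rank at most $k$. In time $N^{O(1/\eps)}$ one can find $B$ inside $A$, of rank at most $k$, such that $|A-B|_1\le N^{\beta+2\eps}$ with probability at least $0.7$.
\end{theorem}

By the hypothesis, $A-L$ is dominated by a pair $(w^\star,v^\star)$ with $|w^\star|_1,|v^\star|_1\le1$ whose entries are all at least $1/(2N)$. We use $L,w^\star,v^\star$ only in the analysis. Put
\[ \gamma=\frac{\sqrt2-1}{2},\qquad g=N^{\gamma+\eps}, \]
so that $\beta=(1+\gamma)/2$ and $\gamma(1+\gamma)=1/4$.

A \emph{state} of the algorithm consists of an integer $s\ge1$ and weights $w,v$ whose entries are all at least $1$. It determines
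\[ M=W^{-1/2}AV^{-1/2},\qquad\tau=\tau_s=\sqrt{\frac g{Ns}}. \]
Let $H$ be the part of the SVD of $M$ with singular values greater than $\tau$, and let $h=\rank H$. The state is \emph{active} if $k+s\le h<k+2s$. Define
\[
\begin{aligned}
\cX&=W^{1/2}\spa H, & C&=\sqrt{2/s}\;H^+W^{-1/2},\\
\cY&=V^{1/2}\spa H^T, & C'&=\sqrt{2/s}\;(H^+)^TV^{-1/2}.
\end{aligned}
\]
Then $\cX\subseteq\spa A$ and $\cY\subseteq\spa A^T$. Transposing $A$ exchanges $(w,\cX,C)$ with $(v,\cY,C')$. So each ``left'' notion below has a ``right'' counterpart with the same properties. Until Section~\ref{sec:loop} we fix an active state.

\subsection{Reweighting}

Increasing a weight multiplies $M$ by a contraction, so it never increases a singular value. We want increases that lower $h$ cheaply. Let $\Lambda=1+\ln N$.

\begin{definition}[Reweighting]
A \emph{left reweighting of gain $t$}, where $1\le t\le8s$, is a vector $a\ge0$ with $|a|_1\le2N\Lambda t/s$ such that replacing $w$ by $w+a$ lowers $h$ by at least $t$.
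\end{definition}

\begin{lemma}\label{lem:reweight}
Let $0\preceq F\preceq\diag(\mu)$, where $|\mu|_1\le1$ and $\spa F\subseteq\cX$. If the $\min(8s,N)$ largest eigenvalues of $CFC^T$ sum to at least $s/g$, then one can compute a left reweighting.
\end{lemma}
\begin{proof}
Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues. Since $\sum_{t\le N}1/t\le\Lambda$, some $t\le8s$ has $t\kappa_t\ge s/(g\Lambda)$. Put $c=2N/(g\kappa_t)$ and $a=c\mu$. Then $|a|_1\le2N\Lambda t/s$.

Let $G=cW^{-1/2}FW^{-1/2}$, so that $\spa G\subseteq\spa H$. The matrix $M_{\rm new}$ obtained from the new weights satisfies
\[ M_{\rm new}^TM_{\rm new}\preceq M^T(I+G)^{-1}M=H^T(I+G)^{-1}H+(M-H)^T(M-H). \]
The two terms on the right act on orthogonal subspaces, and the second has norm at most $\tau^2$. On $\spa H^T$, the inverse of the first term is
\[ H^+(I+G)(H^+)^T\succeq(cs/2)\,CFC^T. \]
This has $t$ eigenvalues that are at least $cs\kappa_t/2=\tau^{-2}$. Hence at most $h-t$ singular values of $M_{\rm new}$ exceed $\tau$.
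\end{proof}

\subsection{A convex relaxation}

We next describe the information about $L$ that we can search for.

\begin{definition}[Profile]
A \emph{profile} consists of $\mu\in\reals^N$ with $\mu_l\ge1/(2N)$ and $|\mu|_1\le1$, a vector $\lambda\in[0,1]^N$, and vectors $x_1,\dots,x_N\in\cX$, such that
\begin{enumerate}
\item[(P1)] $(Cx_j)(j)=1$ whenever $\lambda_j>0$;
\item[(P2)] the matrix $F=\sum_j\lambda_jx_jx_j^T$ satisfies $F\preceq\diag(\mu)$.
\end{enumerate}
A \emph{profile tree} is a complete $N$-ary tree with a profile at each node, subject to two conditions. The root has $|\lambda|_1\ge s/2$. At each internal node, writing $\lambda^l$ for the vector $\lambda$ of its $l$th child and reading $0/0$ as $0$,
\begin{enumerate}
\item[(P3)] $\displaystyle\lambda_j\sum_l\frac{x_j(l)^2}{\mu_l\,\lambda^l_j}\le1$ whenever $\lambda_j>0$.
\end{enumerate}
\end{definition}

One may think of a profile as an average over many candidate solutions, and of its $l$th child as the same average with each candidate weighted by its value of $w^\star_l$.

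\begin{lemma}\label{lem:tree}
For every $d\ge1$, a profile tree of depth $d$ exists, and one can be found in time $N^{O(d)}$.
\end{lemma}
\begin{proof}
The subspace $\spa H^T\cap\ker(LV^{-1/2})$ has dimension at least $h-k\ge s$. Choose $U\in\reals^{N\times s}$ with columns in this subspace and $U^T\diag(v^\star)U=I$. Let
\[ X=AV^{-1/2}U=W^{1/2}HU=(A-L)V^{-1/2}U. \]
The middle expression shows that $\spa X\subseteq\cX$ and $CX=\sqrt{2/s}\,U$. The last expression, together with domination and $v\ge1$, gives
\[ \|Xc\|_{2,w^\star}\le|\diag(v^\star)^{1/2}V^{-1/2}Uc|_2\le|c|_2\qquad\text{for all }c\in\reals^s. \]
Equivalently, $XX^T\preceq\diag(w^\star)$.

Let $b_j^T$ be the $j$th row of $U$, so that $\sum_jv^\star_jb_jb_j^T=I$. The numbers $v_j^\star|b_j|_2^2$ lie in $[0,1]$ and sum to $s$. The indices with $|b_j|_2^2<s/2$ contribute at most $s/2$ to this sum. For these indices set $\lambda_j=0$ and $x_j=0$. For the others set
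\[ \lambda_j=v_j^\star|b_j|_2^2,\qquad x_j=\sqrt{s/2}\;\frac{Xb_j}{|b_j|_2^2}. \]
Take $\mu=w^\star$. Then $|\lambda|_1\ge s/2$ and (P1) holds. Moreover $\|x_j\|_{2,\mu}\le1$, and $F\preceq X(\sum_jv_j^\star b_jb_j^T)X^T=XX^T$, which gives (P2). Place this profile at every node. Condition (P3) then reads $\|x_j\|_{2,\mu}^2\le1$, so we have a profile tree.

To find a profile tree we change variables. Give the root the weight $\omega=1$, and give the $l$th child of a node of weight $\omega$ the weight $\omega\mu_l$. At each node use the variables $\bar\mu=\omega\mu$, $\bar\lambda=\omega\lambda$, and $z_j=\bar\lambda_jx_j\in\cX$. Thus the weight of a child is a coordinate of its parent's $\bar\mu$. The conditions become $|\bar\lambda|_1\ge s/2$ at the root, and
\[
\begin{gathered}
\bar\mu_l\ge\frac{\omega}{2N},\qquad|\bar\mu|_1\le\omega,\qquad0\le\bar\lambda_j\le\omega,\qquad(Cz_j)(j)=\bar\lambda_j,\\
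\sum_j\frac{z_jz_j^T}{\bar\lambda_j}\preceq\diag(\bar\mu),\qquad\sum_l\frac{z_j(l)^2}{\bar\lambda^l_j}\le\bar\lambda_j ,
\end{gathered}
\]
where the last condition is imposed at internal nodes only. By Schur complements, this is a semidefinite program of size $N^{O(d)}$. All node weights are positive, so we can undo the change of variables.
\end{proof}

\subsection{Flattening by conditioning}

Suppose that $s=N^\alpha$ with $0\le\alpha<1-\gamma$, and define
\[ r=1+\frac\gamma{1-\alpha}\in(1,2),\qquad q=\frac{2r}{r+1}\in(1,2). \]
The value of $\gamma$ is dictated by the next lemma.

\begin{lemma}\label{lem:exp}
We have $(N/s)^{r-1}=N^\gamma$, $\ s^{1/(2r)}\le N^\gamma$, and $\ s^{2/r-1}\le N^\gamma$.
\end{lemma}
\begin{proof}
The equality is the definition of $r$. Substitute $1/r=(1-\alpha)/(1+\gamma-\alpha)$ into the two inequalities. The first becomes $\alpha^2-(1+2\gamma)\alpha+2\gamma(1+\gamma)\ge0$, which is $(\alpha-1/\sqrt2)^2\ge0$. The second becomes $\alpha(1-\alpha)\le\gamma(1+\gamma)=1/4$.
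\end{proof}

\begin{definition}[Family]
A \emph{left family} consists of a positive vector $\mu$ with $|\mu|_1\le1$, numbers $\theta,D>0$, and a nonempty list of vectors in $\cX$. A uniformly random member $x$ of the list must satisfy
\begin{enumerate}
\item[(F1)] $|Cx|_2\ge1$, $\ \|x\|_{q,\mu}\le N^\eps$, and $\|x\|_{2,\mu}^2\le1/\theta$, always;
\item[(F2)] $\E[xx^T]\preceq\diag(\mu)/D$;
\item[(F3)] $\E|PCx|_2^2\le10^{-4}$ for every orthogonal projection $P$ of rank at most $8s$;
\item[(F4)] $D\theta^{r-1}\ge s/g$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:dichotomy}
In any active state, one can find in time $N^{O(1/\eps)}$ either a left reweighting or a left family. The second outcome occurs only if $s<N^{1-\gamma}$.
\end{lemma}
\begin{proof}
Compute a profile tree of depth $\lceil2/\eps\rceil$.

{\bf Case: $s\ge N^{1-\gamma}$.} At the root, (P1) gives $(CFC^T)_{j,j}\ge\lambda_j$. So the $s$ largest diagonal entries sum to at least $(s/N)(s/2)\ge s/g$. The $s$ largest eigenvalues sum to at least as much, and Lemma~\ref{lem:reweight} applies.

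{\bf Case: $s<N^{1-\gamma}$.} Give each node the potential $\Psi=\sum_j\lambda_j^r\le N$. By convexity and Lemma~\ref{lem:exp}, the root has
\begin{equation}\label{eq:psi}
\Psi\ge N\Big(\frac s{2N}\Big)^r\ge\frac{sN^{-\gamma}}4\ge\frac1N.
\end{equation}
Starting from the root, move to a child whenever this multiplies $\Psi$ by more than $N^\eps$. There are fewer than $2/\eps$ moves, so we stop at an internal node, and its potential still satisfies \eqref{eq:psi}. From now on we use the profile at this node. If Lemma~\ref{lem:reweight} applies to its matrix $F$, we are done, so assume that it does not.

Fix $j$ with $\lambda_j>0$. Put $\xi_l=x_j(l)/\mu_l$ and $\pi_l=\lambda^l_j/\lambda_j$. Condition (P3) says that $\sum_l\mu_l\xi_l^2/\pi_l\le1$. Since $q/(2-q)=r$, H\"older's inequality gives
\[ \|x_j\|_{q,\mu}^q=\sum_l\mu_l\big(\xi_l^2/\pi_l\big)^{q/2}\pi_l^{q/2}\le\Big(\sum_l\mu_l\pi_l^r\Big)^{1/(r+1)}. \]
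Raise this to the power $r+1$, multiply by $\lambda_j^r$, and sum over $j$. By the stopping rule,
\[ \sum_j\lambda_j^r\,\|x_j\|_{q,\mu}^{2r}\le\sum_l\mu_l\sum_j(\lambda^l_j)^r\le N^\eps\Psi. \]

Discard the indices with $\|x_j\|_{q,\mu}^{2r}>2N^\eps$. They account for at most half of $\Psi$. Discard also those with $\lambda_j<N^{-3}$, which account for at most $N^{-2}\le\Psi/4$. Split the remaining indices into at most $4\log_2N$ classes of the form $\theta\le\lambda_j<2\theta$, with $\theta\le1$. Some class $J$ accounts for at least $\Psi/(16\log_2N)$. Put $D=\theta|J|$. Then
\[ D\ge D\theta^{r-1}=|J|\theta^r\ge\frac{\Psi}{64\log_2N}\ge\frac{sN^{-\gamma}}{256\log_2N}\ge10^4\,\frac sg. \]

The list $(x_j)_{j\in J}$ is the required family. We have just shown (F4). In (F1), the first bound follows from (P1), the second from the choice of $J$, and the third from $\theta x_jx_j^T\preceq\diag(\mu)$. Next, $\E[xx^T]\preceq F/D$, which gives (F2). Finally, since Lemma~\ref{lem:reweight} did not apply, every orthogonal projection $P$ of rank at most $8s$ has
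\[ \E|PCx|_2^2\le\frac{\tr(PCFC^T)}D\le\frac s{gD}\le10^{-4}.\qedhere \]
\end{proof}

\subsection{A nilpotent perturbation}

We now show that a left family and a right family together remove all of the excess rank in one step. Let $T=4s$. We first check that samples from a family are nearly independent after applying $C$.

\begin{lemma}\label{lem:indep}
Let the columns of $X$ be $T$ independent samples from a left family, and let $P_0$ be a fixed orthogonal projection of rank at most $T$. With probability at least $0.9$, we have $\sigma_{3s}((I-P_0)CX)\ge1/2$.
\end{lemma}
\begin{proof}
Let $u_1,\dots,u_T$ be the columns of $CX$. Let $P_i$ be the orthogonal projection onto the span of $\spa P_0$ and $u_1,\dots,u_i$. Its rank is at most $8s$. By (F3) and Markov's inequality, the quantity $Z=\sum_i|P_{i-1}u_i|_2^2$ is at most $10^{-3}T$ with probability at least $0.9$. Write
\[ (I-P_0)u_i=(I-P_{i-1})u_i+(P_{i-1}-P_0)u_i. \]
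The first summands are mutually orthogonal. Since $|u_i|_2\ge1$, all but at most $2Z$ of them have length at least $1/\sqrt2$. The second summands form a matrix of squared Frobenius norm at most $Z$, so at most $25Z$ of its singular values exceed $1/5$. By Weyl's inequality, the sum has at least $T-27Z\ge3s$ singular values that are at least $1/\sqrt2-1/5>1/2$.
\end{proof}

\begin{lemma}\label{lem:shear}
Given a left family and a right family, one can compute in polynomial time a matrix $R$ with $\spa R\subseteq\cX$ and $\spa R^T\subseteq\cY$ such that, with probability at least $0.7$,
\[ |R|_1\le1920\,N^{\beta+3\eps/2}\qquad\text{and}\qquad\sigma_{k+1}(H-\tilde R)\le\tau, \]
where $\tilde R=W^{-1/2}RV^{-1/2}$.
\end{lemma}
\begin{proof}
Let the families have parameters $(\mu,\theta,D)$ and $(\mu',\theta',D')$. Transposing if necessary, assume that $D\le D'$. Draw $x_1,\dots,x_T$ from the left family, $y_1,\dots,y_T$ from the right family, and uniform signs $\zeta_1,\dots,\zeta_T$, all independently. Define
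\[ \cY_0=\{y\in\cY:\ y^TV^{-1/2}H^+W^{-1/2}x_i=0\text{ for all }i\}. \]
Equip $\cY$ with the inner product of $\|\cdot\|_{2,\mu'}$, and let $\Pi$ be the orthogonal projection of $\cY$ onto the orthogonal complement of $\cY_0$. It has rank at most $T$ and depends only on the $x_i$. Put $\hat y_i=y_i-\Pi y_i\in\cY_0$, and
\[ R_0=\sum_{i=1}^T\zeta_i\,x_i\hat y_i^T,\qquad R=\frac{16}{s\tau}\,R_0. \]

{\bf The singular values.} Let $X,Y,\hat Y$ have columns $x_i,y_i,\hat y_i$. Let $P_0$ be the Euclidean orthogonal projection onto $C'\Pi\cY$. Then $(I-P_0)C'\hat Y=(I-P_0)C'Y$. Apply Lemma~\ref{lem:indep} to $X$ with the zero projection, and then, conditionally on $X$, to $Y$ with $P_0$. With probability at least $0.8$, both $CX$ and $C'\hat Y$ have $3s$ singular values that are at least $1/2$. Any two $3s$-dimensional subspaces of $\reals^{4s}$ share at least $2s$ dimensions. Hence
\[ H^+\tilde RH^+=\frac8\tau\,(CX)\diag(\zeta)(C'\hat Y)^T \]
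has $2s$ singular values that are at least $2/\tau$.

Because each $\hat y_i$ lies in $\cY_0$, we have $\tilde RH^+\tilde R=0$. Also, $\tilde R$ lies inside $H$. Multiplying out gives
\[ (H-\tilde R)(H^++H^+\tilde RH^+)=HH^+. \]
So $H-\tilde R$ maps $\spa H^T$ bijectively onto $\spa H$, with inverse $H^++H^+\tilde RH^+$. Since $\|H^+\|\le1/\tau$, this inverse has $2s$ singular values that are at least $1/\tau$. Thus at most $h-2s<k$ singular values of $H-\tilde R$ exceed $\tau$.

{\bf The cost.} Write $R_0=R_1-R_2$, where $R_1=\sum_i\zeta_ix_iy_i^T$ and $R_2=\sum_i\zeta_ix_i(\Pi y_i)^T$.

For real numbers $c_i$ we have $\E|\sum_i\zeta_ic_i|^q\le(\sum_ic_i^2)^{q/2}\le\sum_i|c_i|^q$. Apply this to each entry of $R_1$, after using H\"older's inequality with the weights $\mu_l\mu'_{l'}$, whose sum is at most $1$. For fixed samples this gives
\[ \E_\zeta|R_1|_1\le\Big(\sum_i\|x_i\|_{q,\mu}^q\|y_i\|_{q,\mu'}^q\Big)^{1/q}\le T^{1/q}N^{2\eps}\le2\sqrt T\,N^{\gamma+2\eps}. \]
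The last step uses $1/q=1/2+1/(2r)$ and Lemma~\ref{lem:exp}.

For $R_2$, fix $X$. Summing (F2) for the right family over an orthonormal basis of the range of $\Pi$ gives $\E\|\Pi y_i\|_{2,\mu'}^2\le T/D'\le T/D$. We bound the $\ell_1$ norm of each row of $R_2$ by its $\|\cdot\|_{2,\mu'}$ norm, and average over the signs and the $y_i$. By Jensen's inequality,
\[ \E\big[|R_2|_1\,\big|\,X\big]\le\sqrt{T/D}\;K,\qquad\text{where }K=\sum_l\Big(\sum_ix_i(l)^2\Big)^{1/2}. \]
For $p\in\{q,2\}$, H\"older's inequality gives $K\le(\sum_i\|x_i\|_{p,\mu}^p)^{1/p}$. So (F1) yields the two bounds
\[ K^2\le T\cdot T^{1/r}N^{2\eps}\qquad\text{and}\qquad K^2\le T/\theta. \]
Take their geometric mean with exponents $2-r$ and $r-1$. By (F4) and Lemma~\ref{lem:exp},
\[ \frac TD\,K^2\le\frac T{D\theta^{r-1}}\cdot T\cdot T^{2/r-1}N^{2\eps}\le4g\cdot T\cdot4N^{\gamma+2\eps}\le16\,T\,N^{2\gamma+4\eps}. \]

Altogether, $\E|R_0|_1\le6\sqrt T\,N^{\gamma+2\eps}=12\sqrt s\,N^{\gamma+2\eps}$. Since $16/(s\tau)=16\sqrt{N/(gs)}$, Markov's inequality shows that with probability at least $0.9$,
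\[ |R|_1\le1920\sqrt{N/g}\;N^{\gamma+2\eps}=1920\,N^{\beta+3\eps/2}. \]
A union bound completes the proof.
\end{proof}

\subsection{Reducing the rank to $k$}\label{sec:loop}

Algorithm~\ref{alg:core} works in phases, halving $s$ from one phase to the next. It reweights for as long as it can. The first time neither side offers a reweighting, it perturbs the matrix and stops.

\begin{algorithm}[h]
\begin{algorithmic}[1]
\REQUIRE An integer $k$ and a matrix $A\in\reals^{N\times N}$ as in Theorem~\ref{thm:core}
\ENSURE A matrix $B$ inside $A$ of rank at most $k$
\STATE Set every entry of $w$ and $v$ to $1$
\FOR{$s=2^{\lceil\log_2N\rceil},\dots,4,2,1$}
\WHILE{$h\ge k+s$}
\STATE Apply Lemma~\ref{lem:dichotomy} on the left and on the right
\IF{a reweighting is found}
\STATE Perform one such reweighting, and recompute $M$, $H$, and $h$
\ELSE
\STATE Compute $R$ from the two families by Lemma~\ref{lem:shear}
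\STATE Return $B=W^{1/2}[H-\tilde R]_kV^{1/2}$
\ENDIF
\ENDWHILE
\ENDFOR
\STATE Return $B=W^{1/2}[M]_kV^{1/2}$
\end{algorithmic}
\caption{\label{alg:core}Reweighting and perturbing an $N\times N$ matrix.}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
When phase $s$ ends, we have $\sigma_{k+s}(M)\le\tau_s$. This remains true afterwards, because weights only increase. Since $\tau_{2s}<\tau_s$, it follows that $h<k+2s$ throughout phase $s$. In the first phase this holds simply because $s\ge N$. So the state is active whenever Lemma~\ref{lem:dichotomy} is called.

Within a phase, the gains of all reweightings except the last sum to less than $s$, and the last gain is at most $8s$. A phase therefore adds at most $18N\Lambda$ to the total weight. There are $O(\log N)$ phases, so at all times
\begin{equation}\label{eq:mass}
|w|_1,\ |v|_1=O(N\log^2N).
\end{equation}
Each reweighting lowers $h$, so the running time is $N^{O(1/\eps)}$. Both possible outputs lie inside $A$ and have rank at most $k$.

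For each completed phase $s'$, the squares of the singular values $\sigma_i(M)$ with $k+s'\le i<k+2s'$ sum to at most $s'\tau_{s'}^2=g/N$. If all phases are completed, then $|M-[M]_k|_2^2=O(g\log N/N)$. By Lemma~\ref{lem:basic}(a) and \eqref{eq:mass}, the error is then $O(\sqrt{Ng}\log^{5/2}N)$.

Suppose instead that the algorithm returns during phase $s$, and that the event in Lemma~\ref{lem:shear} occurs. Then
\[ A-B=R+W^{1/2}\Big((M-H)+(H-\tilde R)-[H-\tilde R]_k\Big)V^{1/2}. \]
The singular values of $M-H$ are the $\sigma_i(M)$ with $i>h$. Fewer than $s$ of these have $i<k+2s$, and each of them is at most $\tau_s$. The others belong to completed phases. Hence $|M-H|_2^2=O(g\log N/N)$. The matrix $H-\tilde R$ has rank less than $k+2s$, so its truncation error has squared Frobenius norm at most $2s\tau_s^2=2g/N$. Using Lemma~\ref{lem:basic}(a) and \eqref{eq:mass} again,
\[ |A-B|_1\le1920\,N^{\beta+3\eps/2}+O(\sqrt{Ng}\log^{5/2}N). \]
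Since $\sqrt{Ng}=N^{\beta+\eps/2}$ and $N$ is large, the error is at most $N^{\beta+2\eps}$ in both cases.
\end{proof}

\section{A polynomial-time algorithm for \lra}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. If $\rank A\le k$, return $A$. Otherwise,
\[ 0<|A-[A]_k|_2\le\opt_k(A)\le\sqrt{nm}\,|A-[A]_k|_2. \]
So among $O(\log nm)$ geometrically spaced guesses for $\delta$, one satisfies $\opt_k(A)\le\delta\le2\opt_k(A)$. We try all of them, drop any guess for which a step fails, and return the best matrix of rank at most $k$ that we find.

Consider the correct guess. Compute $\hat A$ and $A'$ as in Lemmas~\ref{lem:rank} and~\ref{lem:small}, padding with zeros if needed so that $N$ is large enough for Theorem~\ref{thm:core}. By Lemma~\ref{lem:small}(a), the matrix $A'/(200\delta)$ satisfies the hypothesis of that theorem. We obtain $B'$ inside $A'$, of rank at most $k$, with $|A'-B'|_1\le200\,\delta N^{\beta+2\eps}$. Lemma~\ref{lem:small}(b) turns it into $B$ with
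\[ |A-B|_1\le|A-\hat A|_1+|\hat A-B|_1\le\big(27\sqrt k+800\,N^{\beta+2\eps}\big)\,\delta=O(k^{\beta+3\eps})\cdot\opt_k(A). \]
One run succeeds with probability at least $0.9\cdot0.7$, so the best of three runs succeeds with probability at least $9/10$. Replacing $\eps$ by $\eps/3$ gives the theorem.
\end{proof}

\section{Conclusions}

We have shown that $\ell_1$ low-rank approximation admits a polynomial-time $O(k^{0.604})$-approximation with no increase in rank. This is polynomially better than the factor $k+1$ guaranteed for the best $k$ columns.

We did not reach the exponent $1/2$ that is known when extra rank is allowed, and we do not claim that $(1+\sqrt2)/4$ is optimal. The reduction to a small matrix loses only $O(\sqrt k)$, so any improvement of the exponent in Theorem~\ref{thm:core}, down to $1/2$, would carry over to all matrices. Our analysis covers only $p=1$, and the semidefinite programs are too large for practical use. The main open question is whether the factor $k^{1/2+\eps}$ can be achieved in polynomial time at rank $k$.

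\end{document}
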